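# Tail Laws of Extreme Angles in Random Packing on Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Fan and Jiang (2013) found the limiting distributions of the smallest and the largest angle among $n$ independent uniform points on $\mathbb S^{p-1}$. We extend these extreme laws into the large deviation range. For the largest angle we determine the logarithm of the entire distribution function, with the sharp constant, for every growth rate of $n,p\to\infty$. The Poisson formula behind the extreme laws holds up to an explicit critical angle and fails beyond it. For the smallest angle the formula survives much further, in a range that is optimal up to powers of $\log p$ when $n$ is polynomial, or at least exponential, in $p$. As an application we find the exact exponential rate of the probability that a dense high-dimensional random geometric graph is complete.

## 1 Introduction

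Extreme angles among random directions measure spurious correlation, serve as test statistics for uniformity, and describe the quality of random spherical codes. Lao and Mayer (2008) obtained the limit law of the smallest angle in a fixed dimension. Building on Cai and Jiang (2012), Cai, Fan and Jiang (2013) treated both extreme angles in fixed dimension and in three regimes of growing dimension. Later work includes the expected separation (Brauchart et al., 2018) and the empirical process of the inner products (Jiang and Pham, 2025). These results concern typical samples.

Let $X_1,\dots,X_n$ be independent with the uniform law $\sigma$ on $\mathbb S^{p-1}$. Write $\rho_{ij}=X_i\cdot X_j=\cos\Theta_{ij}$, and let $\Theta_{\min}$ and $\Theta_{\max}$ be the extremes of the $N=\binom n2$ angles. For $-1<t<1$ put $q=q(t)=P(\rho_{12}>t)$ and

$$\Lambda_n^+(t)=-\log P(\Theta_{\min}\ge\arccos t),\qquad \Lambda_n^-(t)=-\log P(\Theta_{\max}\le\pi-\arccos t).$$

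In either event the expected number of offending pairs is $Nq$. We say that the *Poisson law* holds if

$$\Lambda_n^\pm(t)\sim Nq(t).\tag{1}$$

The four extreme laws of Cai, Fan and Jiang (Theorems 2 and 5–7 there) amount to (1) for $Nq$ of order one. Their Chen–Stein argument has an additive error and gives no such estimate once $Nq\gg\log n$. Correlation inequalities of Suen's type (Janson, 1998) reach $nq\to0$. We ask how far (1) really extends, and what replaces it afterwards.

The two extreme angles have the same limit laws, but their tails differ. When $p\to\infty$ and $q\to0$, the largest angle obeys (1) if and only if $\limsup nqt\le1$. We also find the asymptotics of $\Lambda_n^-(t)$ for all other $t$. The smallest angle obeys (1) for $nq=o(p/\log^2p)$ if $n$ is polynomial in $p$, and for $nq=o(p)$ if $n$ is at least exponential in $p$.

The closest work on the largest angle is by Deka, Luo and Wu (2025). For fixed $q\ge1/2$ they found the order of $\Lambda_n^-$ when $p\gtrsim n^2$ or $p$ is at most about $n^{4/3}$, and left a gap in between. For the smallest angle, Jenssen, Joos and Perkins (2018) bounded the probability from below for fixed $t$ and $nq$ of order $p$. The analogue of (1) for Euclidean hard spheres was predicted by Frisch and Percus (1999). Göbel et al. (2026) proved analyticity of the hard-sphere pressure at the corresponding densities. Like them, we use the smallness of the negative spectrum of the interaction.

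Section 2 treats the smallest angle and Section 3 the largest. Section 4 gives the application to random graphs. Section 5 discusses the origin of the methods and what remains open. All proofs are in Section 6.

## 2 When The Poisson Law Holds

Throughout, $n\to\infty$, while $p\ge2$ and $t$ may depend on $n$.

**Theorem 1 (Tail Law for the Smallest Angle).** *Suppose that $q\to0$ and*

$$nq=o\Big(pt+\frac1{pt^4}\Big).\tag{2}$$

*Then $\Lambda_n^+(t)\sim Nq$. If $nq\to0$, then also $\Lambda_n^-(t)\sim Nq$.*

No relation between $n$ and $p$ is assumed. Condition (2) always covers $nq=o(p^{3/5})$. It covers $nq=o(p/\log^2p)$ if $n\le p^{O(1)}$, and $nq=o(p)$ if $\log n\gtrsim p$. If $n=O(p)$, it follows from $q\to0$.

If $p\to\infty$ and $t\sqrt p\to\infty$, then

$$q(t)\sim\frac{(1-t^2)^{(p-1)/2}}{t\sqrt{2\pi p}}.\tag{3}$$

Solving $Nq=\text{const}$ with (3) recovers the three high-dimensional extreme laws of Cai, Fan and Jiang. In their Theorem 6(ii), this substitution gives the shift $4\beta$ in place of the printed $8\beta$.

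The next result limits any extension of (2).

**Proposition 1.** *Let $p\to\infty$.*

*(i) If $n/(p\log p)\to\infty$, there are thresholds $t$ with $nq\le6p\log p$ for which $\Lambda_n^+/(Nq)$ stays away from $1$.*

*(ii) Suppose that $\Lambda_n^+\sim Nq$ whenever $t\in(0,1)$ is fixed and $nq=O(p)$. Then, for every fixed $\theta\in(0,\pi/2)$, the largest spherical code of angle $\theta$ has size $(\sin\theta)^{-p+o(p)}$.*

The conclusion of (ii) says that the Chabauty–Shannon–Wyner lower bound has the right exponent, which is a long-standing open question. Replacing $o$ by $O$ in (2) would therefore settle it.

## 3 When The Poisson Law Breaks Down

In this section $p\to\infty$. With $t_+=\max(t,0)$, define

$$\kappa_n=\frac{n(1-t_+^2)^{(p-1)/2}}{\sqrt{2\pi p}}.$$

By (3), $\kappa_n\sim nqt$ when $q\to0$. We write $\phi$, $\Phi$ and $\bar\Phi=1-\Phi$ for the standard normal density, distribution function and tail.

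**Theorem 2 (Largest Angle: Critical Case).** *Suppose that $t\sqrt p\to\infty$, $t\to\tau\in[0,1]$ and $\kappa_n\to\kappa<\infty$. Then $\Lambda_n^-(t)/(Nq)\to c_\tau(\kappa)$, where:*

*(i) $c_\tau(\kappa)=1$ if $\kappa\le1$;*

*(ii) $c_0(\kappa)=(1+\log\kappa)/\kappa$ if $\kappa>1$;*

*(iii) if $\kappa>1$ and $\tau>0$, then*

$$c_\tau(\kappa)=\inf_\varphi\Big\{\frac{2\tau}\kappa E[\varphi(Z)\log\varphi(Z)]+E[\varphi(Z)\varphi(Z')]\Big\}\le c_0(\kappa)<1.\tag{4}$$

*Here $(Z,Z')$ is a standard Gaussian pair with correlation $-\tau$, and $\varphi\ge0$ satisfies $E\varphi(Z)=1$.*

Past $\kappa=1$, a sample avoids large angles more cheaply by leaning towards a common direction. When $\kappa_n\to\infty$, the cost of this drift dominates. In that case define $t_n\in(0,1)$ by

$$(1-t_n^2)^{(p-1)/2}=\sqrt{2\pi p}/n.$$

**Theorem 3 (Largest Angle: Super-Critical Case).** *If $\kappa_n\to\infty$, then*

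$$\Lambda_n^-(t)\sim-n\log\bar\Phi\Bigg(\sqrt{p\log\frac{1+t_n}{1+t}}\Bigg).$$

In the remaining case $n=O(\sqrt p)$. Put $\psi(x)=x-\log(1+x)$ and

$$\Delta_n(r)=-\log\big[(1-r)^{n-1}(1+(n-1)r)\big],\qquad J(z)=\sup_{b\in\mathbb R}\Big\{-\frac{b^2}2-\log\Phi(z-b)\Big\}.$$

**Theorem 4 (Largest Angle: Small-Sample Case).** *Suppose that $n/\sqrt p\to\alpha\in[0,\infty)$.*

*(i) If $t\sqrt p\to s\in\mathbb R$, then*

$$\frac{\Lambda_n^-(t)}N\to\inf_{m\ge0}\Big\{\frac{\psi(\alpha m)}{\alpha^2}+J(s+m)\Big\},$$

*where the first term means $m^2/2$ if $\alpha=0$.*

*(ii) If $t\sqrt p\to-\infty$, then $\Lambda_n^-(t)\sim\frac p2\Delta_n(-t)$.*

Every sequence $(n,p,t)$ with $n,p\to\infty$ has a subsequence covered by one of Theorems 2–4. Indeed, if $\kappa_n$ and $t\sqrt p$ are both bounded above, then $n=O(\sqrt p)$. The three theorems thus describe the whole distribution function of $\Theta_{\max}$.

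**Corollary 3.1.** *Let $p\to\infty$ and $q\to0$. Then $\Lambda_n^-\sim Nq$ if and only if $\limsup nqt\le1$.*

## 4 Applications to Random Geometric Graphs

Join $i$ and $j$ when $\rho_{ij}\ge-t$, with $t$ chosen so that the edge probability is a fixed $\pi_0\in(0,1)$. The graph is complete with probability $\exp(-\Lambda_n^-(t))$.

**Corollary 4.1.** *Let $n,p\to\infty$. If $n/\sqrt p\to\alpha<\infty$, the rate is given by Theorem 4(i) with $s=\Phi^{-1}(\pi_0)$. If $n/\sqrt p\to\infty$, then*

$$-\log P(\text{the graph is complete})\sim\frac{np}2\log(1+t_n).$$

*When also $\log n=o(p)$, this is asymptotic to $n\sqrt{(p/2)\log(n/\sqrt p)}$.*

In particular the order of the rate is always

$$\min\Big\{n^2,\ n\sqrt{p\log(2+n/\sqrt p)},\ np\Big\}.$$

This closes the gap of Deka, Luo and Wu (2025) and supplies the leading constant in every regime.

## 5 Discussions

### 5.1 Connections to Other Methods

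Our upper bounds on probabilities mostly use the chain rule for relative entropy, as in Kozma and Samotij (2023), and conditioning on a small part of the sample, as in Raghavendra and Tan (2012). Jenssen, Perkins, Potukuchi and Simkin (2026) and Kwan and Pham (2026) use arguments of this kind for critical lower tails in hypergraphs. Here the critical mean degree $nq\approx1/t$ can diverge and the graph can be almost dense. We handle this through harmonic analysis on the sphere.

The reweighting in Lemma 6.4 is adapted from Martinsson and Steiner (2025). Lemma 6.5 is a one-sided Šidák inequality. Its idea of centering by an exponential tilt is related to Szarek and Werner (1999) and appears in Mulgund (2026). Lemma 6.6 uses Sudakov's (1978) approach to typical projections. Proposition 1 rests on the classical cell bound, which is described in Jenssen, Joos and Perkins (2018).

### 5.2 Connections to Some Open Problems

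We do not determine the exact point at which (1) fails for $\Theta_{\min}$. For $n\gg p\log p$, Theorem 1 and Proposition 1 place it at $nq=p^{1+o(1)}$ if $\log n=p^{o(1)}$ or $\log n\ge p^{1-o(1)}$. A polynomial gap remains between these regimes. A complete description of $\Lambda_n^+$ would have to say when it is finite, which is the Tammes problem. For bounded $p$, our results cover only $nq\to0$.

## 6 Proofs

All statements concern arbitrary sequences. We therefore pass to subsequences freely, and the resulting estimates are uniform. The letters $c,C$ denote positive constants independent of $n$.

### 6.1 Technical Results

Let $A_t^\pm(x,y)=1\{\pm x\cdot y>t\}$, viewed also as an operator on $L^2(\sigma)$. We fix a sign, write $A=A_t$, and call $x,y$ *adjacent* if $A(x,y)=1$. Put $\sigma(w)=\int w\,d\sigma$ and $D(f)=\int f\log f\,d\sigma$. A subscript $p-1$ indicates that the dimension is $p-1$.

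The density of $\rho_{12}$ is $g(u)=c_p(1-u^2)^{(p-3)/2}$ with $c_p\sim\sqrt{p/2\pi}$, and $\int_t^1ug(u)\,du=(1-t^2)g(t)/(p-1)$. Hence $q(u)\le g(u)/((p-1)u)$ for $u>0$. Integrating this shows that, for $t>0$,

$$t\le\bar t:=E(\rho_{12}\mid\rho_{12}>t)\le t+\frac1{(p-1)t},$$

and (3) follows. From (3) and the normal limit of $\sqrt p\,\rho_{12}$ we get, for $p\to\infty$ and $h\ge0$,

$$\log q(h)\sim\log\bar\Phi\Big(\sqrt{-p\log(1-h^2)}\Big).\tag{5}$$

Let $\Pi_j$ be the projection onto spherical harmonics of degree $j$. We use four known facts.

**(F1)** By the Funk–Hecke and Rodrigues formulas, $q^{-1}A_t^\pm$ acts in degree $j$ as $(\pm1)^j\lambda_j(t)$, where $\lambda_0=1$ and $\lambda_j(t)=\bar t\,P_{j-1}(t)$. Here $P_j$ is the Gegenbauer polynomial of index $p/2$ with $P_j(1)=1$. Laplace's formula states that $P_j(t)=E(t+i\sqrt{1-t^2}\,\xi)^j$, with $\xi$ a coordinate of a uniform point of $\mathbb S^p$.

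**(F2)** (Beckner, 1992.) For $0\le r\le1$, $\sum_jr^j\|\Pi_jf\|_2^2\le\|f\|_{1+r}^2$.

**(F3)** (Baernstein and Taylor, 1976.) For $f,g\ge0$, $\langle f,A_t^-g\rangle\ge\langle f^*,A_t^-g^*\rangle$, where $f^*$ is the rearrangement of $f$ as a nondecreasing function of $x_1$.

**(F4)** (Prékopa, Brascamp–Lieb, Caffarelli.) Suppose a law has a log-concave density with respect to the standard Gaussian measure $\gamma$. Then its covariance is at most $I$, and its projection on any unit vector is a nondecreasing 1-Lipschitz image of $N(0,1)$. In particular the centered projection is sub-Gaussian with variance proxy $1$.

Call a sequence $\omega_j\ge0$ *$L$-admissible* if $\omega_0=1$ and $\sum_j\omega_jr^j\le e^{2Lr}$ for $0\le r\le1$. By (F2), $\|\Pi_jf\|_2^2$ is $L$-admissible for every probability density $f\le e^L$.

Put $\mu_m=\Lambda_m-\Lambda_{m-1}$, with $\Lambda_0=\Lambda_1=0$ and $\mu_m=\infty$ if $\Lambda_m=\infty$.

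**Lemma 6.1.** *Let $\Lambda_m<\infty$, and let $\nu$ be the law of $X_1,\dots,X_m$ given that no two are adjacent. Under $\nu$, let $f_k$ be the conditional density of $X_{k+1}$ given $X_1,\dots,X_k$. Set $D_k=ED(f_k)$, $I_k=D_{k+1}-D_k$ and $e_k(u)=E\langle f_k,A_uf_k\rangle$. Then, for $0\le i<m$ and every $u$,*

$$\Lambda_m=\sum_{k<m}D_k\ge(m-i)D_i+\sum_{k=i}^{m-2}(m-1-k)I_k,\tag{6}$$

$$I_k\ge\Big(\sqrt{e_k(u)}-\sqrt{E_\nu A_u(X_1,X_2)}\Big)^2.\tag{7}$$

*In particular $I_k\ge e_k(t)$. Moreover, $\omega_j=E\|\Pi_jf_k\|_2^2$ is $\mu_m$-admissible.*

**Proof.** The relative entropy of $\nu$ is $\Lambda_m$, so (6) is the chain rule. By exchangeability, $I_k$ is the mutual information of $X_{k+1}$ and $X_{k+2}$ given $X_1,\dots,X_k$. It dominates the relative entropy of the law of this pair with respect to the law with density $E[f_k\otimes f_k]$. The Hellinger bound gives (7).

Let $F$ be the set of points adjacent to none of $X_1,\dots,X_{m-1}$. Then $f_{m-1}=1_F/\sigma(F)$ and $E_\nu\sigma(F)^{-1}\le e^{\mu_m}$. Since $f_k=E(f_{m-1}\mid X_1,\dots,X_k)$, Jensen's inequality gives

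$$E\|f_k\|_{1+r}^2\le E\sigma(F)^{-2r/(1+r)}\le e^{2r\mu_m}.$$

Now apply (F2). ∎

We will apply this lemma with $m$ the largest index in $[1,n]$ such that $\mu_m\le nq$. For this $m$,

$$\Lambda_n\ge\Lambda_m+\Big(N-\binom m2\Big)q.\tag{8}$$

**Lemma 6.2.** *Let $x_j$ be the largest zero of $P_j$. If $0<t\le x_j$, then $j>pt^2/5$ and $|P_j(t)|\le2e^{-pt^2/12}$.*

**Proof.** The function $u(\theta)=P_j(\cos\theta)$ solves $u''+p\cot\theta\,u'+\Omega^2u=0$, with $\Omega^2=j(j+p)$. Define $\theta_1\in(0,\pi/2)$ by $p\cot\theta_1=2\Omega$. The function $v=-u'/u$ starts at $0$ and satisfies

$$v'=\Omega^2+v^2-pv\cot\theta,$$

so it cannot reach $\Omega$ before $\theta_1$. Thus $u>0$ on $[0,\theta_1]$, and $\cos\theta_1>t$. This gives $2\Omega>pt$, whence $j>pt^2/5$.

On $[0,\theta_1]$ we have $-u'\sin^p\theta=\Omega^2\int_0^\theta u\sin^p$. So $u$ decreases there and $v\ge\Omega^2\sin\theta/(p+1)$. Therefore

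$$\log u(\theta_1)\le-\frac{p^2\cos^2\theta_1}{4(p+1)(1+\cos\theta_1)}\le-\frac{pt^2}{12}.$$

Finally, $u^2+u'^2/\Omega^2$ is nonincreasing on $(0,\pi/2]$ and is at most $2u(\theta_1)^2$ at $\theta_1$. ∎

**Lemma 6.3.** *Let $t\sqrt p\to\infty$ and $L=o(pt)$. For an $L$-admissible sequence put $Y^\pm(t)=\sum_j(\pm1)^j\lambda_j(t)\omega_j$.*

*(i) $Y^+(t)\ge1-o(1)$.*

*(ii) If $t\to0$, then $\sum_j|\lambda_j(t)|\omega_j\le q^{-o(1)}$.*

*(iii) If $Lt=O(1)$ and $t'=t-(1-t)/\sqrt p$, then $Y^-(t')-Y^-(t)\to0$.*

**Proof.** First let $t\to0$. Put $z=t+i\sqrt{1-t^2}\,\xi$, so that $|z|\le t+|\xi|$. The variable $\xi$ is sub-Gaussian with variance proxy $1/p$, and admissibility gives $\sum_{j\ge1}\omega_jr^{j-1}\le2Le^{2Lr}$. Use this with $r=2|z|$ when $|z|\le1/2$, and use $|z|\le1$ otherwise. For every integer $k\ge0$ we obtain

$$\sum_{j>k}|\lambda_j(t)|\omega_j\le2^{3-k}Lt\,e^{4Lt+8L^2/p}+2e^{2L-p/32}.\tag{9}$$

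Both $Lt$ and $L^2/p$ are $o(pt^2)$. Taking $k=0$ gives (ii). Taking $k=\lfloor pt^2/5\rfloor$ gives (i), because $\lambda_j\ge0$ for $j\le k$ by Lemma 6.2.

If $Lt=O(1)$, then (9) is $O(2^{-k})+o(1)$ at both $t$ and $t'$. For fixed $j$, Laplace's formula gives $\lambda_j(t)\sim t^j\sim\lambda_j(t')$, while $\omega_jt^j\le e^{2Lt}=O(1)$. This proves (iii).

Now let $t\ge c$. Lemma 6.2 gives $Y^+\ge1-2e^{2L-pt^2/12}$, which is (i). For $j\ge1$, the function $P_j(x)1\{x\ge x_j\}$ is convex and nondecreasing on $[0,1]$, with values in $[0,1]$. Together with Lemma 6.2, this yields

$$\sup_j|P_j(t)-P_j(t')|\le\frac{t-t'}{1-t'}+4e^{-pt'^2/12}\to0.$$

In (iii) we have $\sum\omega_j=O(1)$ and $\bar t-\bar{t'}\to0$, so the claim follows. ∎

The next two lemmas give lower bounds on probabilities.

**Lemma 6.4.** *Let $p\to\infty$, $t\ge p^{-2/5}$ and $nq=o(pt)$. Let $f$ be a probability density with $|\log f|\le C$, and put $V=D(f)+\frac n2\langle f,Af\rangle$. Then, for either sign, $\Lambda_n\le nV+o(n(V+1))$.*

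**Proof.** Choose $L$ with $1+nq\ll L\ll pt$, so that $V+1=o(L)$. Let $d_2$ and $d_3$ be the suprema of

$$\int w(Aw)^2d\sigma\quad\text{and}\quad\iiint w(x)w(y)w(z)A(x,y)A(y,z)A(z,x)\,d\sigma^3$$

over $0\le w\le e^L$ with $\sigma(w)\le2$. We first show that

$$nd_2+n^2d_3\to0.\tag{10}$$

Note that $n\le p/q$ and $q\le\exp(-cp^{1/5})$.

Suppose $t\to0$. Then $L+3\log(1/q)=o(pt)$. For $0\le u,v\le2e^L$, apply Lemma 6.3(ii) to the normalizations of $u+q^3$ and $v+q^3$. The Cauchy–Schwarz inequality gives

$$\langle u,Av\rangle\le q^{1-o(1)}(\sigma(u)+q^3)(\sigma(v)+q^3).$$

Take successively $(u,v)=(w,w)$, $(u,v)=(wAw,w)$ and $u=v=wA(x,\cdot)$. This gives $d_2\le q^{2-o(1)}$ and $d_3\le q^{3-o(1)}$, hence (10).

Suppose $t\ge c$. Then $L=o(p)$, $q\le e^{-cp}$ and $d_2\le2e^{2L}q^2$. It remains to show that two independent uniform neighbors $y,z$ of a point are adjacent with probability at most $e^{-cp}$. Write

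$$y\cdot z=uv+\sqrt{(1-u^2)(1-v^2)}\,\xi,$$

where $u,v>t$ and $\xi$ is an inner product in dimension $p-1$. Fix a small $\epsilon>0$. Outside an exponentially unlikely event, $|\xi|\le\epsilon$ and both $1-u^2$ and $1-v^2$ are at least $(1-\epsilon)(1-t^2)$. Then $y\cdot z>-t$ and $1-y\cdot z\ge(1-\epsilon)^2(1-t^2)>1-t$. So $y,z$ are not adjacent for either sign, and (10) follows.

We now construct a sample $Y_1,\dots,Y_n$. Fix $\eta\in(0,1/2)$ and start with $w_0=f$. Given $w=w_k$ with $|\sigma(w)-1|\le\eta$, draw $Y_{k+1}$ from $w/\sigma(w)$ and set

$$a=\frac{Aw}{\sigma(w)},\qquad\tilde w=w(1+a)\big(1-A(\cdot,Y_{k+1})\big),\qquad w_{k+1}=\tilde w\,1\{\tilde w\le e^L\}.$$

If $|\sigma(w_k)-1|>\eta$, stop: freeze the weights and draw the remaining points uniformly. If the process never stops, no two points are adjacent. Let $R_k$ be the total mass removed by truncation up to time $k$.

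Conditionally on the past, each step before stopping satisfies

$$\begin{aligned}
&-4d_2\le E\sigma(\tilde w)-\sigma(w)\le0,&&\operatorname{Var}\sigma(\tilde w)\le8d_2,\\
&E\langle\tilde w,A\tilde w\rangle\le\langle w,Aw\rangle+8d_3,\qquad&&ED(\tilde w)\le D(w)+\frac{\langle w,Aw\rangle}{1-\eta}+Cd_2.
\end{aligned}$$

The first line follows from $E\tilde w=w(1-a^2)$ and $a\le1$. The third bound follows from inclusion–exclusion and $(1+a)(1+a')(1-a-a')\le1$. For the last, use

$$E[\tilde w\log\tilde w]=w(1-a^2)\log\big(w(1+a)\big)$$

and the fact that $w\ge f\ge e^{-C}$ wherever $w>0$.

Summing these bounds and using (10), we get for $k\le n$

$$E[D(w_k)+LR_k]\le D(f)+\frac{k\langle f,Af\rangle}{1-\eta}+o(1).\tag{11}$$

Since $D(w_k)\ge-1/e$, it follows that $ER_n\to0$. The process $\sigma(w_k)+R_k-1$ is a martingale of variance $o(1)$ plus a drift of size $o(1)$. By Doob's inequality, stopping has probability $o(1)$.

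Every $w\ge0$ satisfies $0\le\sigma(w)D(w/\sigma(w))\le D(w)+1-\sigma(w)$. By (11) and the chain rule, the law of $(Y_i)$ therefore has relative entropy at most $(1-\eta)^{-2}nV+o(n)$ with respect to $\sigma^n$. An event of probability $1-o(1)$ under a law of relative entropy $H$ has reference probability at least $\exp\{-(1+o(1))(H+\log2)\}$. Let $\eta\downarrow0$. ∎

**Lemma 6.5.** *Let $K_0$ be $\mathbb R^p$ or a ball centered at the origin. As $s\to\infty$, uniformly in $p$, $k$ and unit vectors $v_1,\dots,v_k$,*

$$\gamma\{x\in K_0:\ x\cdot v_i\le s\text{ for all }i\}\ge\gamma(K_0)\exp\{-(1+o(1))k\bar\Phi(s)\}.$$

**Proof.** Put $H(K)=\inf_b\int_Ke^{b\cdot x}d\gamma$. Then $H(K)\le\gamma(K)$, with equality for $K_0$ by symmetry. It suffices to show that cutting a convex set $K$ with $0\in\operatorname{int}K$ by $\{x\cdot v\le s\}$ multiplies $H$ by at least $1-(1+o(1))\bar\Phi(s)$.

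Fix $b$. Choose $\beta$ so that $Z=x\cdot v$ has mean zero under the law proportional to $e^{(b-\beta v)\cdot x}1_K\,d\gamma$. Then

$$\int_{K\cap\{x\cdot v\le s\}}e^{b\cdot x}d\gamma\ge H(K)\,E[e^{\beta Z};Z\le s].$$

If $Z\le s$ almost surely, the expectation is at least $1$. Otherwise write $Z=T(Z_0)$ as in (F4), let $T(z_0)=s$, and put $\delta=\bar\Phi(z_0)$.

From $0=EZ\ge s-E(z_0-Z_0)_+$ we get $z_0\ge s-s^{-2}$ for large $s$. So $\delta\le(1+o(1))\bar\Phi(s)$. The Lipschitz property also gives

$$-(s+1)\delta\le E[Z;Z\le s]\le0,\qquad P(1\le Z\le s)\ge P(z_0-1\le Z_0\le z_0)\ge e^{s/2}\delta.$$

Using $e^y\ge1+y+y_+^2/2$, we conclude that

$$E[e^{\beta Z};Z\le s]\ge1-\delta-\beta_+(s+1)\delta+\tfrac12\beta_+^2e^{s/2}\delta\ge1-\delta\big(1+(s+1)^2e^{-s/2}\big).\qquad∎$$

**Lemma 6.6.** *Let $u\to\infty$, $u\le2p^{1/10}$ and $\sqrt p\le L=o(p/u^4)$. Let $K\subset\{|x|\le\sqrt p\}$ be convex with $\gamma(K)\ge e^{-L}$. If $x,y$ are independent with law $\gamma(\cdot\mid K)$, the distribution function $H_K$ of $x\cdot y/\sqrt p$ satisfies*

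$$H_K'(u)\ge(1-o(1))\phi(u)H_K(u).$$

**Proof.** Let $b=Ex$. The density bound $e^L$ gives $|b|^2\le2L$ and $E|x-b|^2\ge p-C\sqrt{pL}$. For a unit vector $v$, let $Z_v=v\cdot(x-b)$, with distribution function $F_v$, and put $M(\lambda,v)=\log Ee^{\lambda Z_v}$. Apply (F4) to the exponential tilts of the law of $x$. It shows that $M(\lambda,\cdot)$ is $\lambda^2$-Lipschitz, and that $\lambda^2/2-M(\lambda,v)$ is nonnegative and convex in $\lambda$.

The power series and Jensen's inequality give $\log\int e^{av_1}d\sigma\ge a^2/(2p)-a^4/(4p^3)$. Hence

$$\log\int e^{M(\lambda,v)}d\sigma(v)\ge\lambda^2/2-C\lambda^2\sqrt{L/p}-C\lambda^4/p.$$

By concentration on the sphere, for each $\lambda$ with $\lambda^2\le\sqrt{pL}$,

$$M(\lambda,v)\ge\lambda^2/2-C\lambda^2\sqrt{L/p}\tag{12}$$

outside a set of $v$ of measure $e^{-3L}$.

Put $z=u+2|b|^2/\sqrt p$. Call $y$ *good* if $|y|\ge\sqrt p-C\sqrt L$ and $v=y/|y|$ satisfies (12) at $\lambda=2u$ and at $\lambda=-4z$. Then $y$ is good with probability at least $1-3e^{-2L}$.

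For good $y$ we have $M(\lambda,v)=\lambda^2/2+o(1)$ on $[0,2u]$. Under the tilt $e^{uZ_v}$, the variable $Z_v-u$ therefore converges in law to $N(0,1)$. Its density is log-concave, so it converges locally uniformly. Undoing the tilt gives $F_v'(u+o(1/u))\sim\phi(u)$. Since $F_v'/F_v$ is nonincreasing,

$$F_v'(w)\ge(1-o(1))\phi(u)F_v(w)\qquad\text{for all }w\le u+o(1/u).\tag{13}$$

The Paley–Zygmund inequality for $e^{-4zZ_v}$ also gives $F_v(-z)\ge e^{-32z^2}$.

Now $H_K(u)=EF_v(w_y)$ and $H_K'(u)\ge EF_v'(w_y)$, where $w_y=(u\sqrt p-b\cdot y)/|y|$. Inequality (13) applies if $y$ is good and $b\cdot y\ge-p^{1/4}$. By (F4), the remaining $y$ have probability at most

$$3e^{-2L}+\exp\{-|b|^2/2-p^{1/4}\}.\tag{14}$$

With probability at least $1/2$, $y$ is good and $b\cdot y\le|b|^2+2|b|$, and then $w_y\ge-z$. So $H_K(u)\ge\frac12e^{-32z^2}$. Since $z^2=o(p^{1/4}+|b|^2)$, the quantity (14) is $o(H_K(u))$. ∎

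### 6.2 Proofs of Main Results in Section 2

**Lemma 6.7.** *If $q\to0$ and (2) holds, then $\Lambda_n^\pm\le(1+o(1))Nq$.*

**Proof.** Any $k$ points exclude a set of measure at most $kq$, which settles the case $nq\to0$. Assume $nq\ge c$. Then (2) forces $p\to\infty$. If $t\ge p^{-2/5}$, condition (2) reads $nq=o(pt)$, and we apply Lemma 6.4 with $f=1$.

Otherwise $s=t\sqrt p\le p^{1/10}$, $q\sim\bar\Phi(s)$ and $nq=o(p/s^4)$. Choose $\epsilon=o(s^{-2})$ with $\epsilon^2p\gg nq$. Apply Lemma 6.5 at level $(1-\epsilon)s$, and use $\gamma\{|x|<(1-\epsilon)\sqrt p\}\le e^{-\epsilon^2p}$. Any $k<n$ points then leave free a part of the sphere of measure at least

$$e^{-(1+o(1))kq}-e^{-\epsilon^2p}=e^{-(1+o(1))kq-o(1)}.$$

Multiply over $k$. ∎

**Proof of Theorem 1.** It remains to bound $\Lambda_n$ from below.

If $nq\to0$, then $\mu_n\le-\log(1-nq)\to0$. Lemma 6.1 with $m=n$ gives $|e_k(t)/q-1|\le e^{2\mu_n}-1\to0$ for either sign, and (6) finishes the proof. From now on let $nq\ge c$, so that $p\to\infty$.

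Suppose $t\ge p^{-2/5}$, and take $m$ as in (8). Lemma 6.1 and Lemma 6.3(i), with $L=nq$, give $I_k\ge(1-o(1))q$. Now (6) and (8) give $\Lambda_n^+\ge(1-o(1))Nq$.

Suppose $s=t\sqrt p<p^{1/10}$. Let $G_1,\dots,G_n$ be independent standard Gaussian vectors conditioned on $|G_i|\le\sqrt p$. Let $R$ be the distribution function of $\max_{i<j}G_i\cdot G_j/\sqrt p$. The directions of the $G_i$ are uniform, so $e^{-\Lambda_n^+(t)}\le R(s)$. For $u\in[s,s+1]$ put

$$K=\{x:\ |x|\le\sqrt p,\ x\cdot G_j\le u\sqrt p\text{ for }j\ge3\}.$$

Let $\chi$ indicate that $G_i\cdot G_j\le u\sqrt p$ for $3\le i<j\le n$. Splitting according to the pair that attains the maximum gives, for almost every $u$,

$$\frac{R'(u)}{R(u)}=N\,\frac{E[\chi\,\gamma(K)^2H_K'(u)]}{E[\chi\,\gamma(K)^2H_K(u)]}.$$

By Lemma 6.5, $\gamma(K)\ge\frac12e^{-2nq}$ always. Since $nq=o(p/s^4)$, Lemma 6.6 shows that the ratio is at least $(1-o(1))N\phi(u)$. Integration over $[s,s+1]$ gives $-\log R(s)\ge(1-o(1))Nq$. ∎

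**Proof of Proposition 1.** Let $v(\theta)=q(\cos\theta)$. Concavity of the sine gives $v(\delta\theta)\ge\delta^{p-1}v(\theta)$ for $0<\delta\le1$. Suppose that $nv(\theta)\ge1$ and that some $n$ points have pairwise angles at least $(1+2\delta)\theta$. Placing one sample point within $\delta\theta$ of each shows that $P(\Theta_{\min}\ge\theta)\ge n!\,v(\delta\theta)^n$. Hence

$$\Lambda_n^+(\cos\theta)\le n\big(1+p\log(1/\delta)\big).\tag{15}$$

(i) Choose $\theta'$ with $nv(\theta')=6p\log p$. If $\Lambda_n^+(\cos\theta')=\infty$, we are done. Otherwise (15) applies with $\delta=1/(2p)$ and $\theta=\theta'/(1+1/p)$. Since $v(\theta)\ge v(\theta')/e$, it gives $\Lambda_n^+(\cos\theta)\le(e/3+o(1))Nv(\theta)$.

(ii) Maximal codes have size at least $1/v(\theta)=(\sin\theta)^{-p+o(p)}$. Suppose that codes of a fixed angle $\theta'$ and size $e^{cp}/v(\theta')$ exist for infinitely many $p$. Fix $\theta<\theta'$ close enough to $\theta'$. For any constant $B$, these codes eventually have at least $n=\lceil Bp/v(\theta)\rceil$ points. By (15), $\Lambda_n^+(\cos\theta)\le Cnp$ with $C$ independent of $B$. This contradicts the Poisson law for $B>2C$. ∎

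### 6.3 Proofs of Main Results in Sections 3 and 4

From now on $A=A_t^-$ and $\Lambda=\Lambda^-$.

**Lemma 6.8.** *(i) If $t_+\le u<1$ and $h=\sqrt{(u-t)/(1+u)}$, then $\Lambda_n(t)\le-n\log q(h)+\Lambda_{n,p-1}(u)$.*

*(ii) For $0<r<1$, $\Lambda_n(-r)\ge\frac{p-1}2\Delta_n(r)$.*

**Proof.** (i) Require all first coordinates to be at least $h$. Independently, require the directions formed by the other coordinates to have inner products at least $-u$. Then $\rho_{ij}\ge h^2-(1-h^2)u=-t$.

(ii) Let $b$ be the mean of $x_1$ under the tilt $e^{\lambda x_1}$ of $\sigma$, with $\lambda\ge0$. Integration by parts gives $(p-1)b=\lambda E(1-x_1^2)\le\lambda(1-b^2)$. Since $\lambda$ is the derivative of the Cramér transform at $b$, every density $f$ with barycenter $b$ satisfies

$$D(f)\ge-\frac{p-1}2\log(1-|b|^2).$$

Use Lemma 6.1 with $m=n$. Let $b_k$ be the barycenter of $f_k$ and let $\bar r=E_\nu\rho_{12}\ge r$. The Cauchy–Schwarz inequality applied to $k\bar r=E[b_k\cdot(X_1+\dots+X_k)]$ gives

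$$1-E|b_k|^2\le\frac{(1-\bar r)(1+k\bar r)}{1+(k-1)\bar r}.$$

Apply Jensen's inequality, sum over $k$, and note that $\Delta_n$ increases on $[0,1)$. ∎

Define $\mathcal M_m=\inf_f\{mD(f)+\binom m2\langle f,Af\rangle\}$, the infimum being over probability densities.

**Proposition 2.** *If $t\sqrt p\to\infty$ and $nqt=O(1)$, then $\Lambda_n\ge\mathcal M_n-o(Nq)$.*

**Proof.** The ratio $\mathcal M_m/\binom m2$ is nonincreasing in $m$ and at most $q$. Thus $\mathcal M_n\le\mathcal M_m+(N-\binom m2)q$. With $m$ as in (8), it suffices to show that $\Lambda_m\ge\mathcal M_m-o(Nq)$. We may assume $m\ge cn$ and $\Lambda_m\le\binom m2q$.

Fix a small $\epsilon>0$. By (6), some $i\le\epsilon m$ has $I_i\le q/\epsilon$. We claim that

$$I_k\ge e_i(t)-o(q)\qquad\text{for all }k.\tag{16}$$

This is clear if $I_k>q/\epsilon$, since $e_i(t)\le I_i$.

Otherwise take $t'$ from Lemma 6.3(iii). By (3), $q(t')/q\to\infty$, so $I_k$ and $I_i$ are both $o(q(t'))$. Applying (7) with $u=t'$ at both indices gives

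$$\sqrt{e_k(t')/q(t')}-\sqrt{e_i(t')/q(t')}\to0.$$

By Lemma 6.3(iii) with $L=nq$, we have $e_k(t')/q(t')=e_k(t)/q+o(1)$, and likewise for $i$. These ratios are bounded. Hence $e_k(t)=e_i(t)+o(q)$, which proves (16).

Inserting (16) in (6) gives

$$\Lambda_m\ge E\Big[(m-i)D(f_i)+\binom{m-i}2\langle f_i,Af_i\rangle\Big]-o(Nq)\ge(1-3\epsilon)\mathcal M_m-o(Nq).\qquad∎$$

**Proof of Theorem 2.** Put $\kappa'=\max(\kappa,1)$. By Proposition 2,

$$\liminf\frac{\Lambda_n}{Nq}\ge\liminf\ \inf_f\Big\{\frac{2t}{\kappa'}D(f)+\frac{\langle f,Af\rangle}q\Big\}.\tag{17}$$

By (F3) we may take near-minimizers $f=\varphi_n(\sqrt p\,x_1)$ with $\varphi_n$ nondecreasing. They satisfy $tD(f)=O(1)$. Also, Lemma 6.7 gives $\limsup\Lambda_n/(Nq)\le1$.

*The case $\tau=0$.* Let $2tD(f)\to d$. Draw $x,y$ independently from $f$, and put $U=\sqrt{pt}\,x_1$ and $V=\sqrt{pt}\,y_1$. For $0<a<1$ we have $\int e^{apx_1^2/2}d\sigma\le(1-a)^{-1/2}$, so the entropy inequality gives $\limsup EU^2\le d$.

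For bounded $U,V$, the conditional probability of adjacency is, by (3),

$$q_{p-1}\Big(t+\frac{UV}{pt}+O(1/p)\Big)\sim qe^{-UV}.$$

Let $(U_\infty,V_\infty)$ be a weak limit. Fatou's lemma and Jensen's inequality give

$$\liminf\langle f,Af\rangle/q\ge Ee^{-U_\infty V_\infty}\ge e^{-(EU_\infty)^2}\ge e^{-d}.$$

So (17) is at least $\min_{d\ge0}(d/\kappa'+e^{-d})=(1+\log\kappa')/\kappa'$.

For the matching bound when $\kappa>1$, use Lemma 6.8(i) with $u=t+(\log\kappa)/(pt)$. By (5), its first term is asymptotic to $n(\log\kappa)/(2t)\sim Nq(\log\kappa)/\kappa$. By Lemma 6.7, its second term is at most $(1+o(1))Nq/\kappa$.

*The case $\tau>0$.* For uniform $x,y$ conditioned to be adjacent, $x\cdot y\to-\tau$ in probability. By rotation invariance,

$$(\sqrt p\,x_1,\sqrt p\,y_1)\Rightarrow(Z,Z').\tag{18}$$

By Helly's theorem, a subsequence of $\varphi_n$ converges to a nondecreasing $\varphi$ at its continuity points. Bounded entropy gives uniform integrability, so $E\varphi(Z)=1$. By Skorokhod's representation and Fatou's lemma, (17) is at least the infimum in (4), taken with $\kappa'$.

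For $\kappa>1$, truncation and $L^2$ approximation allow us to restrict that infimum to continuous $\varphi$ with bounded logarithm. For such $\varphi$, Lemma 6.4 with $f\propto\varphi(\sqrt p\,x_1)$ and (18) give the matching upper bound. The choice $\varphi(z)=e^{az-a^2/2}$ with $\tau a^2=\log\kappa$ shows that $c_\tau\le c_0$.

It remains to show that the infimum in (4) is at least $1$ when $\kappa=1$. Put $\chi(a)=a\log a-a+1$. For $a,b\ge0$,

$$(a-1)(b-1)+\chi(a)+\chi(b)\ge0.\tag{19}$$

This is trivial if $a,b\ge1$. If $b=1-y$ with $0\le y\le1$, the minimum over $a$ equals $\sum_{k\ge2}y^k\big(\frac1{k(k-1)}-\frac1{k!}\big)\ge0$.

Let $\tilde\varphi(z)=E\varphi(\sqrt\tau z+\sqrt{1-\tau}\,Z)$. The Gaussian logarithmic Sobolev inequality gives $E\chi(\tilde\varphi(Z))\le\tau E\chi(\varphi(Z))$. By (19),

$$E[\varphi(Z)\varphi(Z')]=E[\tilde\varphi(Z)\tilde\varphi(-Z)]\ge1-2\tau E[\varphi(Z)\log\varphi(Z)].\qquad∎$$

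**Proof of Theorem 3.** Put

$$\zeta=\sqrt{p\log\frac{1+t_n}{1+t}},\qquad\ell=-\log\bar\Phi(\zeta)\asymp1+\zeta^2,\qquad\Xi=\frac{t_n\zeta^2}{1-t_n^2}.$$

We have $t_n\sqrt p\to\infty$. Also $\log\kappa_n\le pt_n(t_n-t_+)/(1-t_n^2)\le2\Xi$, so $\Xi\to\infty$.

*Upper bound.* If $t_n\le1-c$, use Lemma 6.8(i) with $u=t_n$. Its first term is asymptotic to $n\ell$ by (5). Its second term is $O(n/t_n)=o(n\zeta^2)$ by Lemma 6.7.

If $t_n\to1$, define $u$ instead by $(1-u^2)^{p-2}=(1-t_n^2)^p$. Then $u-t_n=o(1/p)$ and $nq_{p-1}(u)\to0$. The two terms are now $(1+o(1))n\ell$ and $o(n)$.

*Lower bound when $\zeta^2/(pt_n)\to\infty$.* Here $r=-t>0$, $nr\to\infty$, $\zeta\to\infty$ and $\zeta^2\sim-p\log(1-r)$. Thus $\Delta_n(r)\sim-n\log(1-r)$, and Lemma 6.8(ii) gives the result.

*Lower bound when $\zeta^2=O(pt_n)$.* Let $g_v$ be the probability that two independent uniform points of a cap of measure $v$ are adjacent. Fix a small $\epsilon>0$. We first find $v$ with

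$$\log(1/v)\ge(1-O(\epsilon))\ell,\qquad ng_v/\ell\to\infty.\tag{20}$$

If $\zeta\to0$, then $\Xi\to\infty$ forces $t_n\to1$ and $t\to1$, and $nq\sim\kappa_n\to\infty$. Take the cap $\{\sqrt p\,x_1\ge-\epsilon\}$. By (18) with $\tau=1$, we have $g_v\ge cq$, and (20) holds.

If $\zeta\ge c$, define $h_1>h_2>0$ by $-p\log(1-h_j^2)=(1-j\epsilon)\zeta^2$, and take the cap $\{x_1\ge h_2\}$. The first part of (20) follows from (5). A uniform point of this cap has $x_1\le h_1$ with probability bounded below. Two such points are adjacent if their remaining directions have inner product below $-u_+$, where

$$1+u=\frac{1+t}{1-h_1^2}=(1+t_n)e^{-\epsilon\zeta^2/p}.$$

For small enough $c$, the number $u'=t_n-c\zeta^2/p$ is at least $\max(u,t_n/2)$. Therefore (3) gives

$$ng_v\gtrsim nq_{p-1}(u')\gtrsim\frac1{t_n}\Big(1+\frac{c\,\Xi}p\Big)^{(p-1)/2}\gtrsim\frac{\Xi^2}{t_n}\ge\Xi\zeta^2,$$

which proves (20).

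Next we show that every probability density $f$ satisfies

$$\langle f,Af\rangle\ge\epsilon^2g_v\quad\text{or}\quad D(f)\ge(1-\epsilon)\log(1/v)-H(\epsilon),\tag{21}$$

where $H$ is the binary entropy. Choose a set $S$ of measure $v$ and a level $a$ with $f\ge a$ on $S$ and $f\le a$ off $S$. If $\int_Sf\,d\sigma\ge1-\epsilon$, the second alternative follows by data processing.

Otherwise $\min(f,a)$ has mass at least $\max(\epsilon,av)$, so its normalization is a density bounded by $1/v$. Among pairs of such densities, the form $\langle\cdot,A\cdot\rangle$ is minimized in each argument by the normalized indicator of a set of measure $v$. By (F3) it is at least $g_v$, which gives the first alternative.

Finally apply Lemma 6.1 with $m=n$. Since $\Lambda_n=O(n\ell)$, some $i\le\epsilon n$ has $e_i(t)\le I_i=O(\ell/n)=o(g_v)$. By Markov's inequality, $f_i$ satisfies the second alternative in (21) with probability $1-o(1)$. Use $\Lambda_n\ge(n-i)D_i$ and let $\epsilon\downarrow0$. ∎

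**Proof of Theorem 4.** By the entropy inequality, a centered law on $[-z,\infty)$ has relative entropy at least $J(z)$ with respect to $N(0,1)$. For $z>0$, equality is attained by the centered exponential tilt $\pi_z$ of the normal law truncated to $[-z,\infty)$. The function $J$ is nonincreasing and lower semicontinuous, and it is infinite for $z\le0$. We also note that

$$\Delta_n(r)=\psi((n-1)r)+(n-1)\psi(-r).\tag{22}$$

On positive definite matrices, the off-diagonal entries of $G=(\rho_{ij})$ have density

$$\pi^{-N/2}\prod_{i=0}^{n-1}\frac{\Gamma(p/2)}{\Gamma((p-i)/2)}\,(\det G)^{(p-n-1)/2}$$

(Muirhead, 1982, Section 5.1). Let $e=\mathbf 1/\sqrt n$ and $G_r=(1-r)I+nr\,ee^T$. Define $W$ and $B$ by

$$G=G_r+\frac{1-r}{\sqrt p}W,\qquad B=\frac{1-r}{\sqrt p}G_r^{-1/2}WG_r^{-1/2}.$$

By Stirling's formula, the log-density of $(W_{ij})_{i<j}$ is

$$-\frac N2\log2\pi+N\log(1-r)-\frac{p-n-1}2\big[\Delta_n(r)-\operatorname{tr}B+\operatorname{tr}\psi(B)\big]+o(N).\tag{23}$$

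*Upper bounds.* Fix $z>\max(s,0)$ in (i), and take $z=1$ in (ii). Choose $r>0$ with $\sqrt p(t+r)/(1-r)=z$. Then the event $\min\rho_{ij}\ge-t$ is the event $\min W_{ij}\ge-z$.

Let the $W_{ij}$ instead be independent with law $\pi_z$. Then $\|W\|=O_P(\sqrt n)$ and $e^TWe=O_P(1)$. Since $G_r\succeq(1-r)I$, we obtain

$$\operatorname{tr}\psi(B)\le(1+o_P(1))\frac{\operatorname{tr}W^2}{2p},\qquad p\operatorname{tr}B=-\frac{nr\sqrt p\;e^TWe}{1+(n-1)r}=O_P\Big(\sqrt{p\Delta_n(r)}\Big).$$

By (22), $N\log(1-r)=o(p\Delta_n(r)+N)$, and in case (ii) also $N=o(p\Delta_n(r))$. The log-likelihood ratio of $\pi_z^{\otimes N}$ to (23) is therefore at most $\frac p2\Delta_n(r)+NJ(z)+o_P(p\Delta_n(r)+N)$. A change of measure gives

$$\Lambda_n\le(1+o(1))\Big(\frac p2\Delta_n(r)+NJ(z)\Big).$$

In (i), $r\sqrt p\to m=z-s$ and $p\Delta_n(r)/(2N)\to\psi(\alpha m)/\alpha^2$, which gives the upper bound. In (ii), $r\sim-t$ and $1-r\sim1+t$, so $\Delta_n(r)\sim\Delta_n(-t)$. Together with Lemma 6.8(ii), this proves (ii).

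*Lower bound in (i).* We now know that $\Lambda_n=O(N)=O(p)$. A net argument gives $P(\|G\|>C)\le e^{-C'p}$, where $C'\to\infty$ with $C$. For large $C$, adding the constraint $\|G\|\le C$ to our event thus reduces its probability by at most a half.

Condition on this smaller convex event and take $r=E\rho_{12}$. By exchangeability, $EW=0$ and $r=O(1/n)$. The Hessian of $-\log\det$ on the event is at least $C^{-2}$, so the law of $W$ is uniformly log-concave. By (F4), after scaling, and a net argument, $E\|W\|^3=O(n^{3/2})$.

Let $Q=I-ee^T$. Convexity and nonnegativity of $\psi$ give $\operatorname{tr}\psi(B)\ge\operatorname{tr}\psi(QBQ)$, and $QBQ=QWQ/\sqrt p$. Since $\psi(x)\ge x^2/2-|x|^3$,

$$pE\operatorname{tr}\psi(B)\ge\tfrac12E\operatorname{tr}W^2-O\big(n+n^{5/2}/\sqrt p\big).$$

The relative entropy of the conditioned law is at most $\Lambda_n+\log2$. Compute it from (23), using $E\operatorname{tr}B=0$ and $E\operatorname{tr}W^2=O(N)$. Superadditivity of relative entropy with respect to $N(0,1)^{\otimes N}$ then yields

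$$\Lambda_n\ge(1-o(1))\frac p2\Delta_n(r)+NJ\Big(\sqrt p\,\frac{t+r}{1-r}\Big)-o(N).$$

By (22) and $\Lambda_n=O(N)$, the sequence $r\sqrt p$ is bounded. Pass to a limit $m$ and use the lower semicontinuity of $J$. A negative $m$ gives a value at least $J(s)$, which is the value at $m=0$. ∎

**Proof of Corollary 3.1.** Theorem 2 covers bounded $\kappa_n$. If $\kappa_n\to\infty$ and $q\to0$, then $\zeta^2\le p(t_n-t)$ and $\log\kappa_n\ge(p-1)t(t_n-t)$. Theorem 3 gives

$$\Lambda_n/(Nq)=O\big((1+\log\kappa_n)/\kappa_n\big)\to0.\qquad∎$$

**Proof of Corollary 4.1.** Here $t\sqrt p\to\Phi^{-1}(\pi_0)$, so the first claim is Theorem 4(i). If $n/\sqrt p\to\infty$, then $\kappa_n\to\infty$ and $t=o(t_n)$, and Theorem 3 applies with $\zeta^2\sim p\log(1+t_n)\to\infty$. If also $\log n=o(p)$, then $pt_n^2\sim2\log(n/\sqrt p)$. ∎
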